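# Exact ruin asymptotics and the law of long strange segments under long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For long-memory moving averages with light-tailed innovations, we find the ruin probability up to a factor $1+o(1)$, prove a central limit theorem for the ruin time, and find the asymptotic distribution of the longest strange segment. We give a necessary and sufficient condition for the Gaussian ruin formula to be correct. For skewed innovations the threshold is the Hurst index $H=5/6$. We also prove the exact form of Cramér's ruin theorem for the FARIMA model of Barbe and McCormick, for every order of integration greater than one.

## 1. Introduction

Let $X_n=\sum_{i\in\mathbb Z}\phi_iZ_{n-i}$, where the $Z_i$ are i.i.d., centred and light-tailed. Put $S_n=X_1+\dots+X_n$. Given a drift $a(\cdot)$, for example $a(n)=\mu n$, define

$$\rho(u)=P\big(S_n>u+a(n)\text{ for some }n\ge1\big),$$

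$$R_m=\max\{n:\ S_{i+n}-S_i>a(n)\text{ for some }0\le i\le m-n\}.$$

These are the ruin probability and the length of the longest strange segment. Ghosh and Samorodnitsky [GS] asked how memory affects them.

For independent summands there are sharp answers: the Cramér–Lundberg formula $\rho(u)\sim Ce^{-\theta u}$, and distributional Erdős–Rényi laws such as [AGW]. Gerber [G] and Promislow [Pr] extended the former to rapidly decaying coefficients.

**Previous results under long memory.**

* For general light-tailed innovations, [GS] gives logarithmic asymptotics of $\rho(u)$ and the first-order growth of $R_m$.
* Barbe and McCormick [BM] give logarithmic asymptotics for a FARIMA model. They write that "a true extension of Cramér's theorem to FARIMA processes seems beyond what one can achieve at the present".
* For Gaussian processes, exact ruin asymptotics are due to Hüsler and Piterbarg [HP1, HP2] and Dieker [D]. See [HP3] for the ruin time and [J] for discrete time.
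* Chan and Lai [CL] extend Gaussian extreme value theory to fields whose one-point tails are asymptotically normal. (They also cite a report on long-memory linear processes, which I have not seen.) Theorem 2 below shows that normal approximation can fail for the ruin problem.
* For a single sum $S_n$, sharp tail estimates are in [PSZW, BSX]. Chakrabarty and Samorodnitsky [CS] describe the cluster around one large deviation by a fractional Brownian motion. They assume that $Z_0$ has a smooth density and that sufficiently many of its moments are Gaussian.

**What is new.** We prove exact asymptotics for $\rho(u)$ (Theorems 1 and 2), a limit law for $R_m$ (Theorem 3), and exact asymptotics in the model of [BM] (Theorem 4). To my knowledge, these are the first such results for light-tailed non-Gaussian moving averages with long memory. No density, non-lattice or moment-matching condition is needed.

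We treat real-valued processes and smooth drifts. We do not treat the boundary exponent $\alpha=1$ of [GS], or its regimes R1 and R4.

The proofs combine Pickands' block method [Pi], likelihood ratios in the spirit of Siegmund and Yakir [SY], and a Fourier argument for local limit theorems as in [B, Chapter 10].

## 2. Results

### Assumptions and notation

Assume $EZ_0=0$, $EZ_0^2=1$, and that $\Lambda(z)=\log Ee^{zZ_0}$ is finite near $0$. As in [GS], assume

$$\phi_n/\psi(n)\to p,\qquad \phi_{-n}/\psi(n)\to q\qquad(n\to\infty),$$

where $p,q\ge0$, $p+q=1$, and $\psi$ is regularly varying with index $d-1$ for some $0<d<\frac12$. The Hurst index is $H=d+\frac12$.

The drift $a$ is positive, increasing and $C^2$ on $(0,\infty)$. For some $\omega>H$ it satisfies $ta'(t)/a(t)\to\omega$ and $t^2a''(t)/a(t)\to\omega(\omega-1)$ as $t\to\infty$. Put

$$A(N)=\frac{N\psi(N)}d,\qquad \varepsilon_N=\frac{a(N)}{NA(N)},\qquad b_N=N\varepsilon_N^2 .$$

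We assume one of the following.

* **(M)** $\varepsilon_N\to\varepsilon=0$. This includes every linear drift.
* **(L)** $\varepsilon_N\to\varepsilon\in(0,\infty)$ and $\Lambda$ is finite on $\mathbb R$. In this case $\omega=1+d$.

These correspond to regimes R3 and R2 of [GS]. In both, $b_N=O(N)$, and $b_N$ is regularly varying with index $\nu=2(\omega-H)>0$.

Write $\sigma_n^2=\operatorname{Var}S_n$ and

$$K_n(\theta)=\log Ee^{\theta S_n}=\sum_j\Lambda\big(\theta(\phi_{j+1}+\dots+\phi_{j+n})\big),\qquad \Delta(\theta)=\min\{n:\theta^2\sigma_n^2\ge2\}.$$

Let $\Lambda_\varepsilon(z)=\varepsilon^{-2}\Lambda(\varepsilon z)$, with $\Lambda_0(z)=z^2/2$. Define

$$\phi^\infty(y)=d|y|^{d-1}(p1_{y>0}+q1_{y<0}),\qquad f_t(x)=\int_x^{x+t}\phi^\infty,\qquad f=f_1,$$

$$\kappa(\lambda)=\int_{\mathbb R}\Lambda_\varepsilon(\lambda f),\qquad \mathcal K(t,\lambda)=\int_{\mathbb R}\Lambda_\varepsilon(\lambda f_t)=t\kappa(\lambda t^d),$$

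$$\mathcal I(t)=\sup_{\lambda>0}\{\lambda(1+t^\omega)-\mathcal K(t,\lambda)\}.$$

By Lemma 7, $\mathcal I$ has a unique minimiser $t_*$, and $\mathcal I''(t_*)>0$. Let $\lambda_*$ be the maximising $\lambda$ at $t_*$.

Finally, let $B_H$ be standard fractional Brownian motion. Pickands' constant [Pi] is

$$\mathcal H=\lim_{T\to\infty}\frac1T\,E\exp\max_{0\le t\le T}\big(\sqrt2B_H(t)-t^{2H}\big).$$

It exists and lies in $(0,\infty)$ for $0<H\le1$. For $H=1$ it equals $\pi^{-1/2}$.

### Ruin

The best Chernoff exponent is

$$I(u)=\min_{n\ge1}\ \sup_{\theta\ge0}\ \{\theta(u+a(n))-K_n(\theta)\}.$$

For large $u$ it is attained at some $(n_u,\theta_u)$. Define $N$ by $a(N)=u$, and put

$$s_u^2=\theta_u^2K_{n_u}''(\theta_u),\qquad \tau_u=\frac N{\sqrt{b_N\mathcal I''(t_*)}},\qquad \beta=\Lambda''(\varepsilon\lambda_*qt_*^d).$$

**Theorem 1.** *Under (M) or (L), as $u\to\infty$,*

$$\rho(u)\sim\mathcal H\,\beta^{1/(2H)}\,\frac{\tau_u}{s_u\,\Delta(\theta_u)}\,e^{-I(u)} .$$

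*Under (M) this reads*

$$\rho(u)\sim\frac{\mathcal H}{2\sqrt{H(\omega-H)}}\ \frac{n_u}{\Delta(\theta_u)\,I(u)}\ e^{-I(u)}.\tag{1}$$

*Conditionally on ruin, the ruin time $T^{\rm ruin}_u$ satisfies $(T^{\rm ruin}_u-n_u)/\tau_u\Rightarrow\mathcal N(0,1)$.*

The proof also gives $n_u\sim t_*N$ and $I(u)\sim\mathcal I(t_*)b_N$. The lower-order terms of $I(u)$ matter, as the next theorem shows.

Let $c_k$ be the cumulants of $Z_0$. Let $\rho^{\rm G}$ be the ruin probability with the same coefficients and standard normal innovations. Below, $\Theta$ is a real rational function with no poles in the closed unit disc and with $\Theta(1)>0$, and $G=\Theta(1)/\Gamma(1+d)$.

**Theorem 2.** *Let $a(t)=\mu t$, so that $N=u/\mu$.*

*(a) Suppose $Z_0$ is not Gaussian, and let $k\ge3$ be minimal with $c_k\ne0$. Then*

$$\log\frac{\rho(u)}{\rho^{\rm G}(u)}=(1+o(1))\,\frac{c_k\lambda_*^k\int f_{t_*}^k}{k!}\;\frac{\mu^kN}{A(N)^k}+o(1).$$

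*Hence $\rho(u)\sim\rho^{\rm G}(u)$ if and only if $u/A(u)^k\to0$. This holds for $H>\frac12+\frac1k$ and fails for $H<\frac12+\frac1k$.*

*(b) For the causal FARIMA process with $\sum_{i\ge0}\phi_iz^i=(1-z)^{-d}\Theta(z)$,*

$$\rho(u)\sim\frac{\mathcal H}{2\sqrt{H(1-H)}}\,I(u)^{\frac1{2H}-1}e^{-I(u)},$$

$$I(u)=\sum_{j=2}^{\lfloor1/d\rfloor}\gamma_j\Big(\frac\mu G\Big)^j\Big(\frac u\mu\Big)^{1-jd}+o(1).$$

*Here $\sum_{j\ge2}\gamma_jx^{j-2}$ is the Taylor series at $x=0$ of the critical value, near $(t_*,\lambda_*)$, of*

$$(t,\lambda)\mapsto\lambda(1+t)-\sum_{j\ge2}\frac{c_j}{j!}\,x^{j-2}\lambda^jt^{1+jd}\int f^j.\tag{2}$$

For example, if $EZ_0^3>0$ and $H<5/6$, the Gaussian formula underestimates the ruin probability by a factor $\exp(u^{1-3d+o(1)})$.

### Long strange segments

Let $J(r)=\sup_{\theta\ge0}\{\theta a(r)-K_r(\theta)\}$. For large $r$ the supremum is attained at a point $\bar\theta_r$. Let $\lambda_0$ solve $\kappa'(\lambda_0)=1$, and put

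$$\bar\beta=\Lambda''(\varepsilon\lambda_0p)+\Lambda''(\varepsilon\lambda_0q),\qquad
\pi_r=\frac{\mathcal H\,\bar\beta^{1/(2H)}}{\Delta(\bar\theta_r)}\cdot\frac{e^{-J(r)}}{\bar\theta_r\sqrt{2\pi K_r''(\bar\theta_r)}}.$$

Under (M), $\bar\beta=2$.

**Theorem 3.** *Under (M) or (L),*

$$\sup_{m\ge1}\big|P(R_m<r)-e^{-m\pi_r}\big|\to0\qquad(r\to\infty).$$

*Under (M), with $r_m=\max\{r:m\pi_r\ge1\}$,*

$$P\Big(\nu\log m\cdot\frac{R_m-r_m}{r_m}\le x\Big)\to e^{-e^{-x}}\qquad(m\to\infty).$$

For a linear drift, the fluctuations of $R_m$ are therefore of order $(\log m)^{2d/(1-2d)+o(1)}$.

### The model of Barbe and McCormick

In this model any $d>0$ is allowed. Let

$$\sum_{i\ge0}g_iz^i=(1-z)^{-1-d}\Theta(z),\qquad Y_n=\sum_{i=0}^{n-1}g_i(Z_{n-i}-\mu),\qquad\mu>0.$$

Assume that $\Lambda$ is finite on $\mathbb R$ and that $Z_0$ is unbounded above. Let $z_0$ be the positive root of $\tilde\Lambda(z)=\Lambda(z)-\mu z$, and put

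$$D=-\int_0^1\tilde\Lambda(z_0x^d)\,dx,\qquad m_0=z_0\tilde\Lambda'(z_0),\qquad n_*=\Big(\frac{d\,z_0\,u}{GD}\Big)^{1/(1+d)}.$$

**Theorem 4.** *As $u\to\infty$,*

$$P\big(\sup_nY_n>u\big)\sim\varpi(u)\,\sqrt{\frac d{(1+d)Dm_0}}\ \exp\Big(-\frac{1+d}d\,D\,n_*\Big),$$

*where, with $f(x)=(x+1)_+^d-x_+^d$,*

$$\varpi(u)=\begin{cases}\mathcal H\,\big(\tfrac12z_0^2\,n_*^{-2d}\int f^2\big)^{1/(2d+1)},&0<d<\frac12,\\[4pt]
z_0\sqrt{\log n_*/(16\pi n_*)},&d=\frac12,\\[4pt]
\Big(\big[d^2z_0^2\int_0^1x^{2d-2}\Lambda''(z_0x^d)\,dx-d\,m_0\big]\big/(2\pi n_*)\Big)^{1/2},&d>\frac12.\end{cases}$$

## 3. Maxima of likelihood ratios

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We use the uniform convergence theorem and Potter's bounds for regularly varying functions [BGT, §1.5].

Fix $R_0$ such that $\Lambda$ is finite near $[-2R_0,2R_0]$. On this interval $c\le\Lambda''\le C$, and the tilted laws of $Z_0$ have bounded third moments. Write $\|\cdot\|$ for the norm of $\ell^2(\mathbb Z)$. For $v\in\ell^2$ with $\|v\|_\infty\le2R_0$, put

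$$L(v)=\sum_j\Lambda(v_j),\qquad \xi(v)=\langle v,Z\rangle-L(v),\qquad dP_v=e^{\xi(v)}dP .$$

Under $P_v$ the $Z_j$ are independent, and $Z_j$ is tilted by $v_j$. The covariance of $\langle h,Z\rangle$ and $\langle h',Z\rangle$ under $P_v$ is

$$\langle h,h'\rangle_v=\sum_j h_jh_j'\Lambda''(v_j).$$

Call $v$ *admissible* if $\|v\|_\infty\le R_0$. Under (M), the vectors in our applications have sup norm tending to zero. In the other cases their sup norms are bounded and $R_0$ can be chosen as large as needed.

**Lemma 5.** *Let $v\neq0$ and $v'$ be admissible, and let $\|v''\|_\infty\le2R_0$. For all real $x,x'$:*

*(a) $P_{v''}(\xi(v)\in[x,x+1])\le C/\|v\|$;*

*(b) $P(\xi(v)>x)\le Ce^{-x}/\|v\|$;*

*(c) $P(\xi(v)>x,\ \xi(v')>x')\le C\|v\|^{-1}\exp\big(-\frac{x+x'}2-c\|v-v'\|^2\big)$.*

*Proof.* Under $P_{v''}$, the variable $\xi(v)$ is a sum of independent terms. Their total variance is at least $c\|v\|^2$, and their third absolute central moments sum to at most $C\|v\|^2$. The Berry–Esseen inequality gives (a).

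For (b), write the probability as $E_v[e^{-\xi(v)};\xi(v)>x]$ and apply (a) on unit intervals.

For (c), let $\bar v=(v+v')/2$. Strong convexity of $\Lambda$ gives

$$\xi(\bar v)\ge\tfrac12(\xi(v)+\xi(v'))+c\|v-v'\|^2.$$

If $\|v-v'\|\le\|v\|$, then $\|\bar v\|\ge\|v\|/2$ and we apply (b) to $\bar v$. Otherwise use $P(\xi(\bar v)>y)\le e^{-y}$ and $e^{-c\|v-v'\|^2/2}\le C/\|v\|$. ∎

The next lemma concerns a sequence, whose index we suppress. Let $\mathbb D\ni0$ be a fixed compact interval or square. Let $v$ be admissible with $\|v\|\to\infty$. Let $t\mapsto h_t\in\ell^2$ be continuous and piecewise affine on $\mathbb D$, with $h_0=0$. Put $s^2=\langle v,v\rangle_v$. Consider three conditions.

* **(H1)** $\|h_t-h_{t'}\|\le C_0|t-t'|^{1/2}$, and $\sup_t\|h_t\|_\infty\to0$.
* **(H2)** For every $\eta>0$, $\liminf\|v\|^{-2}\sum_jv_j^21_{|v_j|\le\eta}>0$.
* **(H3)** $\langle h_t,h_{t'}\rangle_v\to\Xi(t,t')$ and $\langle v,h_t\rangle_v/s\to\varrho(t)$.

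**Lemma 6.** *(a) Under (H1), eventually and for all real $x$,*

$$P\big(\max_{t\in\mathbb D}\xi(v+h_t)>x\big)\le Ce^{-x}/\|v\|,$$

*where $C$ depends only on $C_0$, $\mathbb D$, $R_0$ and $\Lambda$.*

*(b) Assume (H1)–(H3) and let $x=E_v\xi(v)$. Let closed sets $\mathbb D'\subset\mathbb D$ converge to $\mathbb D_\infty$ in the Hausdorff metric. Let $e_t$ be real numbers with $\sup_{\mathbb D'}|e_t-e(t)|\to0$, where $e(\cdot)$ is continuous. Then*

$$\sqrt{2\pi}\,s\,e^xP\big(\exists t\in\mathbb D':\xi(v+h_t)>x+e_t\big)\to E\exp\max_{t\in\mathbb D_\infty}\big(W_t-\tfrac12\Xi(t,t)-e(t)\big).$$

*Here $W$ is a continuous centred Gaussian process with covariance $\Xi(t,t')-\varrho(t)\varrho(t')$.*

*Proof.* Put $\bar Z=Z-E_vZ$ and $U_t=\langle h_t,\bar Z\rangle$. By Taylor's formula, uniformly in $t$,

$$\xi(v+h_t)=\xi(v)+U_t-\Upsilon_t,\qquad 0\le\Upsilon_t=\tfrac12\langle h_t,h_t\rangle_v+o(1),$$

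with $\Upsilon_t$ deterministic.

(a) Define the measures $\mathbb Q_y=\|v\|\,P_v(\,\cdot\,;\xi(v)\in[y,y+1])$. For admissible $h$, changing measure to $P_{v+h}$ and using Lemma 5(a) gives

$$\int e^{\langle h,\bar Z\rangle}d\mathbb Q_y\le Ce^{C\|h\|^2}\quad\text{uniformly in }y.\tag{3}$$

Take $h=\pm R_0(h_t-h_{t'})/(C_0|t-t'|^{1/2})$. It follows that the largest increment of $U$ between neighbouring dyadic points of level $l$ exceeds $z2^{-l/4}$ on a set of $\mathbb Q_y$-measure at most $C4^l\exp(-cz2^{l/4})$. Summing over $l$ and chaining, the Hölder-$\frac14$ seminorm $[U]$ satisfies

$$\int e^{c[U]}d\mathbb Q_y\le C.\tag{4}$$

Choose a finite $\delta$-net of $\mathbb D$, with $4\delta^{1/4}$ at most the constant $c$ in (4). Then $\max U\le\max_{\rm net}U+\delta^{1/4}[U]$. Cauchy–Schwarz, (4), and (3) with $h=4h_t$ give $\int e^{2\max U}d\mathbb Q_y\le C$. Hence

$$P\big(\max_t\xi(v+h_t)>x\big)\le\sum_{l\in\mathbb Z}\frac{e^{-x-l}}{\|v\|}\,\mathbb Q_{x+l}(\max U>-l-1)\le\frac{Ce^{-x}}{\|v\|}\sum_{l\in\mathbb Z}e^{-|l|}.\tag{5}$$

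(b) Put $V=\xi(v)-x=\langle v,\bar Z\rangle$. Let $\mathfrak m$ be $\sqrt{2\pi}\,s$ times the $P_v$-law of $(V,U)$ on $\mathbb R\times C(\mathbb D)$. We show that $\mathfrak m$ converges to $dy\otimes\operatorname{Law}(W)$.

Let $\chi$ be continuous and integrable, with Fourier transform $\hat\chi$ supported in $[-M_0,M_0]$. Let $h=\sum_l\alpha_lh_{t_l}$ be a fixed finite linear combination. Fourier inversion gives

$$\sqrt{2\pi}\,s\,E_v\big[\chi(V)e^{i\langle h,\bar Z\rangle}\big]=\frac1{\sqrt{2\pi}}\int\hat\chi(z/s)\,E_ve^{i\langle zv/s+h,\bar Z\rangle}\,dz.\tag{6}$$

For fixed $z$ we have $\|zv/s+h\|_\infty\to0$. By Lyapunov's theorem the expectation on the right tends to $\exp(-\frac12(z^2+2z\varrho_h+\Xi_h))$, where $\varrho_h=\lim\langle v,h\rangle_v/s$ and $\Xi_h=\lim\langle h,h\rangle_v$.

To dominate the integrand, choose $\eta_0>0$ such that $|E_ve^{iyZ_j}|\le e^{-cy^2}$ for $|y|\le\eta_0$, uniformly in $j$ and $v$. For $|z|\le M_0s$, keep only the factors with $|v_j|\le\eta_0/(2M_0)$. By (H2), their product has modulus at most $Ce^{-cz^2}$. Thus (6) tends to

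$$\Big(\int\chi\Big)\exp\big(-\tfrac12(\Xi_h-\varrho_h^2)\big).$$

This use of small weights is why no non-lattice condition is needed.

Apply this to $\chi(y)=e^{i\alpha y}\chi_0(y)$, where $\chi_0(y)=y^{-2}(\sin^2y+\sin^2(\sqrt2y))$ is strictly positive. Lévy's continuity theorem gives finite-dimensional convergence of $\chi_0\mathfrak m$ to $\chi_0(y)dy\otimes\operatorname{Law}(W)$. Tightness follows from (4), because $\sum_l\sup_{[l,l+1]}\chi_0<\infty$. So these finite measures converge weakly.

The quantity in (b) equals

$$\int e^{-y}\,1\Big\{y+\max_{t\in\mathbb D'}(U_t-\Upsilon_t-e_t)>0\Big\}\,\mathfrak m(dy,dU).$$

As in (5), the region $|y|>M$ contributes at most $Ce^{-M}$. By (H1) and (H3), $\Upsilon_t\to\frac12\Xi(t,t)$ uniformly. On $|y|\le M$ we may therefore pass to the weak limit, since the discontinuity set is null for $dy\otimes\operatorname{Law}(W)$. Let $M\to\infty$ and use $\int e^{-y}1_{y+z>0}\,dy=e^z$. ∎

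We also need a standard fact about Pickands' constant. For $\beta>0$ put $\zeta_\beta(t)=\sqrt{2\beta}B_H(t)-\beta|t|^{2H}$ and $\mathcal H_\beta(\mathbb D)=E\exp\max_{\mathbb D}\zeta_\beta$. With $T$ and $1/\delta$ integers,

$$\lim_{T\to\infty}\frac{\mathcal H_\beta([0,T])}T=\lim_{\delta\to0}\liminf_{T\to\infty}\frac{\mathcal H_\beta(\delta\mathbb Z\cap[0,T))}T=\mathcal H\beta^{1/(2H)}.\tag{7}$$

The first limit follows from self-similarity. For the second, tilting by $e^{\zeta_\beta(t_0)}$ shows that $\mathcal H_\beta$ is translation invariant. So the difference of the two numerators lies between $0$ and $T\,[\mathcal H_\beta([0,1])-\mathcal H_\beta(\delta\mathbb Z\cap[0,1))]$. The bracket tends to zero with $\delta$.

## 4. Deterministic estimates

**Lemma 7.** *The function $\kappa$ is smooth, $\kappa''>0$, and $\kappa'$ maps $(0,\infty)$ onto itself. The function $\mathcal I$ has a unique minimiser $t_*$, and $\mathcal I''(t_*)>0$. Under (M), $t_*^2\mathcal I''(t_*)=2H(\omega-H)\mathcal I(t_*)$.*

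*Proof.* The function $f$ is bounded, nonnegative and square integrable, and $\int f=\infty$. This gives the claims about $\kappa$; in particular $\kappa'(\infty)=\infty$ by monotone convergence.

Under (M), $\mathcal I(t)=(1+t^\omega)^2/(2t^{2H}\int f^2)$. Differentiation gives $t_*^\omega=H/(\omega-H)$ and the stated identity.

Under (L), put $z=t^{-\omega}$. Then $\mathcal I(t)=z^{-1/\omega}\kappa^*(1+z)$, where $\kappa^*$ is the Legendre transform. Since $\omega>1$, this tends to infinity as $z\to0$ and as $z\to\infty$. Let $\mathcal I_*>0$ be its minimum. The function $\kappa^*(1+z)-\mathcal I_*z^{1/\omega}$ is nonnegative and has strictly positive second derivative. Its zero is therefore unique and nondegenerate. ∎

Relabel $Z_{-j}$ as $Z_j$, and put $\phi(y)=\phi_{\lceil y\rceil}$. For real $t\ge0$ define $w_t\in\ell^2$ by $w_{t,j}=\int_j^{j+t}\phi$. Then $w_t$ is piecewise affine in $t$, and $S_n=\langle w_n,Z\rangle$. Also $w_{m+t}-w_m$ is a shift of $w_t$ for integer $m$.

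Rescale by setting $\vartheta=\varepsilon_N/A(N)$, which tends to zero, and

$$\phi^N(y)=\frac{N\phi(Ny)}{A(N)},\qquad f_t^N(x)=\int_x^{x+t}\phi^N,\qquad\mathcal K_N(t,\lambda)=\int\Lambda_{\varepsilon_N}(\lambda f_t^N).$$

Note that $w_{Nt,j}=A(N)f_t^N(j/N)$ and $\vartheta a(N)=b_N$.

**Lemma 8.** *Let $N\to\infty$, and fix $0<\eta<\min(d,\frac12-d)$.*

*(a) $f_t^N(x)\to f_t(x)$ uniformly in $x\in\mathbb R$ and $0\le t\le T$. On this range $|f_t^N(x)|\le C_T(1+|x|)^{d-1+\eta}$, which is square integrable.*

*(b) $\mathcal K_N\to\mathcal K$ in $C^2$ on compact subsets of $(0,\infty)^2$.*

*(c) For integers $n$, $K_n(\lambda\vartheta)=b_N\mathcal K_N(n/N,\lambda)+o(1)$, uniformly for $(n/N,\lambda)$ in such compact sets.*

*Proof.* We have $\phi^N\to\phi^\infty$ locally uniformly away from $0$. Potter's bounds give

$$|\phi^N(y)|\le C(|y|^{d-1-\eta}+|y|^{d-1+\eta}).$$

For bounded $|Ny|$ this bound follows instead from $1/\psi(N)\le CN^{1-d+\eta}$. The majorant is locally integrable and vanishes at infinity, so (a) follows.

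For (b), differentiate in $t$, substitute $y=x+t$, and differentiate again:

$$\partial_t\mathcal K_N=\lambda\int\phi^N(y)\,\Lambda_{\varepsilon_N}'\Big(\lambda\int_{y-t}^y\phi^N\Big)dy,$$

$$\partial_t^2\mathcal K_N=\lambda^2\int\phi^N(y)\,\phi^N(y-t)\,\Lambda_{\varepsilon_N}''\Big(\lambda\int_{y-t}^y\phi^N\Big)dy.$$

Fubini's theorem justifies both formulas, and both expressions are continuous because $\phi^N\in L^2$. No derivative of $\phi$ appears.

Now $\Lambda_{\varepsilon_N}\to\Lambda_\varepsilon$ locally in $C^2$. The singularities of the majorants, at $y=0$ and $y=t$, are integrable and stay apart. At infinity the integrands are $O(|y|^{2d-2+2\eta})$. So the integrals converge locally uniformly in $(t,\lambda)$. The same bounds apply to $\mathcal K_N$ itself and to the derivatives involving $\lambda$.

For (c), put $\theta=\lambda\vartheta$. Then

$$b_N\mathcal K_N(n/N,\lambda)=\int\Lambda\Big(\theta\int_x^{x+n}\phi\Big)dx,$$

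and $K_n(\theta)$ is the trapezoidal sum for this integral with integer nodes. On $[j,j+1]$ the inner integral is affine with slope $\phi_{j+n+1}-\phi_{j+1}$. The total error is therefore at most $C\theta^2\sum_i\phi_i^2=o(1)$. ∎

By (a), the step functions $x\mapsto w_{n,\lfloor nx\rfloor}/A(n)$ converge to $f$ in $L^2$. Thus $\sigma_n^2\sim nA(n)^2\int f^2$ is regularly varying with index $2H$.

The function $z\mapsto\|f(\cdot+z)-f\|_{L^2}$ is continuous and positive on $[1,\infty)$, with a positive limit at infinity. For integers $n\ge m$, the vector $w_{n+m}-w_n$ is $w_m$ shifted by $n$. The same $L^2$ convergence therefore gives

$$\|w_{n+m}-w_n-w_m\|\ge c\,\sigma_{\min(m,n)}\quad\text{when }\min(m,n)\text{ is large.}\tag{8}$$

**Lemma 9.** *Let $b\to\infty$. Suppose that concave functions $x_n$ on $[0,\infty)$ satisfy $x_n(\lambda\vartheta)=b\hat F(n/N,\lambda)+o(1)$ locally uniformly, where $\hat F\to F$ locally in $C^2((0,\infty)^2)$. Suppose that $F_{\lambda\lambda}<0$ and that $F(t,\cdot)$ has a maximiser $\lambda(t)>0$.*

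*Then, on compact $t$-intervals, $\hat F(t,\cdot)$ has a critical point $\hat\lambda(t)$ such that $\hat\lambda\to\lambda$ in $C^1$ and $\hat F(t,\hat\lambda(t))\to F(t,\lambda(t))$ in $C^2$. Uniformly for $t=n/N$ in such intervals,*

$$\operatorname{argmax}x_n=\vartheta\big(\hat\lambda(t)+o(b^{-1/2})\big),\qquad\max x_n=b\hat F(t,\hat\lambda(t))+o(1).$$

*Proof.* The first claims follow from the implicit function theorem, since the second derivative of the critical value is $\hat F_{tt}-\hat F_{t\lambda}^2/\hat F_{\lambda\lambda}$.

For fixed $\delta>0$, the values of $x_n$ at $\vartheta(\hat\lambda\pm\delta b^{-1/2})$ are below its value at $\vartheta\hat\lambda$ by at least $c\delta^2-o(1)$. By concavity the maximiser lies between these two points. Both formulas follow. ∎

We now check the hypotheses of Lemma 6. Let $b=b_N$, $\theta=\lambda\vartheta$ and $n=tN$, with $n$ an integer and $(t,\lambda)$ in a compact subset of $(0,\infty)^2$. Let $\Delta=\Delta(\theta')$ for some $\theta'\asymp\theta$.

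Then $\Delta\to\infty$, $\theta'^2\sigma_\Delta^2\to2$ and $\theta^2\sigma_N^2\asymp b$. Potter's bounds give $N/\Delta=b^{1/(2H)+o(1)}$. As $\frac12<H<1$,

$$N/b\ll\Delta\ll N/\sqrt b.\tag{9}$$

Since $\sigma_m^2/m$ is regularly varying with positive index,

$$\theta^2\sigma_m^2\le C_T\frac m\Delta\quad(1\le m\le T\Delta),\qquad\theta^2\sigma_m^2\ge c_\delta\frac m\Delta\quad(m\ge\delta\Delta/2).\tag{10}$$

**Lemma 10.** *Put $v=\theta w_n$. For $0\le z\le T$ put $h_z^+=\theta(w_{n+z\Delta}-w_n)$ and $h_z^-=\theta w_{z\Delta}$. Then $\|v\|^2\asymp b$, (H2) holds, and $h^\pm$ satisfy (H1), all uniformly.*

*Suppose also that $\theta'\sim\theta$ and that $(t,\lambda)$ converges, and denote its limit again by $(t,\lambda)$. Then:*

* *$s^2\sim b\lambda^2\mathcal K_{\lambda\lambda}(t,\lambda)$;*
* *$h^\pm$ satisfy (H3) with $\varrho=0$ and with $\Xi$ the covariance of $\sqrt{2\beta_\pm}B_H$, where $\beta_+=\Lambda''(\varepsilon\lambda qt^d)$ and $\beta_-=\Lambda''(\varepsilon\lambda pt^d)$;*
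* *$\langle h_z^+,h_{z'}^-\rangle_v\to0$.*

*Proof.* We have $v_j=\varepsilon_N\lambda f_t^N(j/N)$. Lemma 8(a) and dominated convergence give the claims about $\|v\|$ and $s$. For large fixed $M$, the coordinates $|j|>MN$ satisfy $|v_j|\le\eta$ and carry a positive limiting fraction of $\|v\|^2$. This is (H2).

For $z,z'\in\Delta^{-1}\mathbb Z$ we have $\|h_z^\pm-h_{z'}^\pm\|^2=\theta^2\sigma^2_{|z-z'|\Delta}$. By (10) and linear interpolation, the Hölder bound in (H1) holds. If $\theta'\sim\theta$, these squared distances tend to $2|z-z'|^{2H}$. So the unweighted inner products converge to the covariance of $\sqrt2B_H$.

Next, $h^-_{z,j}=\theta A(\Delta)f_z^\Delta(j/\Delta)$ and $h^+_{z,j}=h^-_{z,j+n}$, with $\theta A(\Delta)\asymp\Delta^{-1/2}$. By Lemma 8(a) the sup norms tend to zero. By the same lemma, all but $o(1)$ of the squared norm of $h_z^-$ lies on $\{|j|\le\sqrt{N\Delta}\}$, and all but $o(1)$ of that of $h_z^+$ lies on $\{|j+n|\le\sqrt{N\Delta}\}$.

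These two sets are disjoint, and each carries $o(b)$ of $\|v\|^2$. On them, $v_j$ tends uniformly to $\varepsilon\lambda f_t(0)=\varepsilon\lambda pt^d$ and to $\varepsilon\lambda f_t(-t)=\varepsilon\lambda qt^d$, respectively. Cauchy–Schwarz gives the remaining claims. ∎

## 5. Proof of Theorem 1

Let $a(N)=u$, $b=b_N$, $\tau=\tau_u$, and

$$x_n(\theta)=\theta(u+a(n))-K_n(\theta),\qquad I_n=\sup_{\theta\ge0}x_n(\theta).$$

Whenever $\theta>0$ and $\theta w_n$ is admissible,

$$E_n:=\{S_n>u+a(n)\}=\{\xi(\theta w_n)>x_n(\theta)\}.$$

Chernoff's bound gives $P(E_n)\le e^{-I_n}$. By Lemmas 7 and 8, Lemma 9 applies with

$$\hat F(t,\lambda)=\lambda\big(1+a(Nt)/a(N)\big)-\mathcal K_N(t,\lambda).$$

Thus $I_n=b\hat{\mathcal I}(n/N)+o(1)$ locally uniformly, where $\hat{\mathcal I}\to\mathcal I$ locally in $C^2$. Write $\theta^{(n)}$ for the maximiser of $x_n$. The same argument without the term $\theta u$ gives $J(n)\sim\kappa^*(1)b_n$.

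**Step 1: remote times.** Fix $\lambda=\mathcal I(t_*)+2$. For $n\le\eta N$ with $\eta<1$,

$$K_n(\lambda\vartheta)\le C\vartheta^2\sigma_n^2\le C\eta b,$$

with $C$ independent of $\eta$. Hence $I_n\ge(\mathcal I(t_*)+1)b$ if $\eta$ is small.

For $n\ge N/\eta$, Potter's bounds give $I_n\ge J(n)\ge c(n/N)^{\nu/2}b$. On $[\eta N,N/\eta]$ we use the uniqueness of $t_*$. Taking $\eta$ small, we obtain for each $\delta_0>0$

$$\sum_{|n/N-t_*|>\delta_0}e^{-I_n}\le CNe^{-(\mathcal I(t_*)+c)b}.\tag{11}$$

Since $b\ge N^{\nu/2}$ eventually, these times are negligible below.

**Step 2: the critical window.** Choose $\delta_0$ small enough that $\mathcal I''>\frac34\mathcal I''(t_*)$ on $|t-t_*|\le2\delta_0$. Let $\hat t\to t_*$ minimise $\hat{\mathcal I}$ on this interval, and put $y_n=(n-N\hat t)/\tau$.

Since $\tau\to\infty$, Taylor's formula and (11) give $I(u)=b\hat{\mathcal I}(\hat t)+o(1)$ and $y_{n_u}\to0$. They also give, for $|n/N-t_*|\le2\delta_0$,

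$$I_n\ge I(u)+\tfrac14y_n^2-o(1),\qquad I_n=I(u)+\tfrac12y_n^2+o(1)\ \text{ if }y_n=O(1).\tag{12}$$

The gradient of $\hat F$ vanishes at $(\hat t,\hat\lambda(\hat t))$. By Lemma 9, the point $(n/N,\theta^{(n)}/\vartheta)$ is within $C(1+|y_n|)b^{-1/2}$ of this critical point. Therefore, for $0\le k=O(\tau)$,

$$|x_{n+k}(\theta^{(n)})-I_n|\le C\,\frac k\tau\,(1+|y_n|)+o(1).\tag{13}$$

For the same reason,

$$x_n(\theta_u)\ge I(u)-C_M\qquad\text{when }|y_n|\le M.\tag{14}$$

Put $\Delta=\Delta(\theta_u)$, $s=s_u$ and $\Pi=\tau e^{-I(u)}/(s\Delta)$. By (9), $\Delta=o(\tau)$.

**Step 3: upper bound.** Fix an integer $T$ and cover the non-remote times by consecutive blocks $[n,n+T\Delta]$. On each block use Lemma 6 with

$$v=\theta^{(n)}w_n,\qquad h_t=\theta^{(n)}(w_{n+t\Delta}-w_n),\qquad e_t=x_{n+t\Delta}(\theta^{(n)})-I_n,$$

and $\mathbb D'=\Delta^{-1}\mathbb Z\cap[0,T]$. Since $\theta^{(n)}$ is an interior maximiser, $E_v\xi(v)=I_n$. Lemma 10 verifies the hypotheses, and (13) gives $e_t=o(1+|y_n|)$.

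By Lemma 6(b) and (12), uniformly for bounded $y_n$,

$$P\Big(\bigcup_{0\le k\le T\Delta}E_{n+k}\Big)\sim\frac{\mathcal H_\beta([0,T])}{\sqrt{2\pi}\,s}\,e^{-I(u)-y_n^2/2}.\tag{15}$$

The uniformity holds because the lemma applies along every sequence of such blocks. For all non-remote blocks, Lemma 6(a) bounds the same probability by $C_Ts^{-1}e^{-I(u)-y_n^2/5}$.

The sum over blocks is thus a dominated Riemann sum in $y_n$, with mesh $T\Delta/\tau\to0$. Let $u\to\infty$, then let $T\to\infty$ and use (7). For every interval $\mathcal Y\subset\mathbb R$, with $\mathcal N$ standard normal,

$$\limsup_{u\to\infty}\ \Pi^{-1}P\Big(\bigcup_{n:\,y_n\in\mathcal Y}E_n\Big)\le\mathcal H\beta^{1/(2H)}P(\mathcal N\in\mathcal Y).\tag{16}$$

**Step 4: lower bound.** Fix $M$, $T$ and $\delta$, with $1/\delta$ an integer. Keep only the blocks inside $|y_n|\le M$. In them keep only the grid points $n^{(l)}=n^{(0)}+\lfloor l\delta\Delta\rfloor$, where $n^{(0)}$ is the start of the first block. Assign $T/\delta$ consecutive grid points to each block. Then (15) holds for the grid points of a block, with $\mathcal H_\beta(\delta\mathbb Z\cap[0,T))$ in place of $\mathcal H_\beta([0,T])$.

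For pairs of grid points use the common parameter $\theta_u$. Lemma 5(c), (10) and (14) give

$$P(E_{n^{(l)}}\cap E_{n^{(l')}})\le C_Ms^{-1}e^{-I(u)}e^{-c_\delta|l-l'|}.$$

At most $k$ pairs with $|l-l'|=k$ straddle a given block boundary, and there are $O(M\tau/(T\Delta))$ boundaries. So pairs in different blocks contribute at most $C_{M,\delta}\Pi/T$. Bonferroni's inequality gives

$$\liminf_{u\to\infty}\frac{\rho(u)}\Pi\ge\frac{\mathcal H_\beta(\delta\mathbb Z\cap[0,T))}T\,P(|\mathcal N|\le M)-\frac{C_{M,\delta}}T.$$

Let $T\to\infty$, then $\delta\to0$, then $M\to\infty$. With (7) and (16) this proves $\rho(u)\sim\mathcal H\beta^{1/(2H)}\Pi$.

**Step 5: the remaining claims.** Apply (16) to $(-\infty,y]$ and to $(y,\infty)$. This bounds from above the conditional probabilities that the normalised ruin time lies in each half-line. The two bounds sum to one, so both are limits. Since $y_{n_u}\to0$, the central limit theorem follows.

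Under (M) we have $\beta=1$ and $s^2\sim b\lambda_*^2\int f_{t_*}^2\sim2I(u)$. Lemma 7 gives $\tau^2\sim n_u^2/(2H(\omega-H)I(u))$. This yields (1). ∎

## 6. Proof of Theorem 2

(a) To first order, $n_u$, $\theta_u$, $\Delta(\theta_u)$ and $I(u)$ do not depend on the law of $Z_0$. So by (1), $\log(\rho/\rho^{\rm G})=I^{\rm G}(u)-I(u)+o(1)$.

We have $\Lambda(z)-z^2/2=c_kz^k/k!+O(|z|^{k+1})$. Lemma 8(a) therefore gives, locally uniformly in $(n/N,\lambda)$,

$$K_n(\lambda\vartheta)-K_n^{\rm G}(\lambda\vartheta)=N\varepsilon_N^k\Big(\frac{c_k\lambda^k}{k!}\int f_{n/N}^k+o(1)\Big).$$

By Section 5, both min–max problems can be restricted to the same arbitrarily small fixed rectangle around $(t_*,\lambda_*)$. The difference $I^{\rm G}(u)-I(u)$ then lies between the infimum and the supremum of the last display over that rectangle. Shrink the rectangle and use $\varepsilon_N=\mu/A(N)$.

(b) For every $d>0$, the coefficients of $(1-z)^{-1-d}\Theta(z)$ satisfy, for some real $g'$,

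$$g_i=Gi^d\big(1+g'/i+O(i^{-2})\big).\tag{17}$$

This follows by convolving the Stirling expansion of the binomial coefficients with the exponentially decaying coefficients of $\Theta$.

Here $\phi_i=g_i-g_{i-1}$. So we may take $p=1$ and $A(N)=GN^d$. Moreover $\int_{-\infty}^x\phi=Gx_+^d+O((1+|x|)^{d-1})$. Hence

$$|f_t^N(x)-f_t(x)|\le CN^{-1}\big(|x|^{d-1}+|x+t|^{d-1}\big).$$

With the majorant of Lemma 8(a), this gives $\mathcal K_N(t,\lambda)=\int\Lambda_{\varepsilon_N}(\lambda f_t)+O(1/N)$.

Since $b_N/N\to0$, it follows that $I(u)$ equals, up to $o(1)$, $b_N$ times the local min–max value of (2) at $x=\varepsilon_N$. The function (2) is analytic in $(x,t,\lambda)$ near $(0,t_*,\lambda_*)$. Its Hessian in $(t,\lambda)$ at that point has determinant $-\mathcal K_{\lambda\lambda}\mathcal I''(t_*)\ne0$. So the min–max value is its critical value, which is analytic in $x$.

Now $b_N\varepsilon_N^{j-2}=(\mu/G)^jN^{1-jd}$, so the terms with $j>1/d$ sum to $o(1)$. This proves the expansion of $I(u)$.

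Finally, $\sigma_n^2\sim Cn^{2H}$ and $\theta_u^2\sigma_{n_u}^2\sim2I(u)$. Hence $n_u/\Delta(\theta_u)\sim I(u)^{1/(2H)}$. Insert this in (1). ∎

## 7. Proof of Theorem 3

Take $N=r$, $b=b_r$, $\theta=\bar\theta_r$, $\Delta=\Delta(\theta)$ and $s^2=\theta^2K_r''(\theta)$. In this section $x_n(\theta)=\theta a(n)-K_n(\theta)$.

Lemma 9 applies with $F(t,\lambda)=\lambda t^\omega-\mathcal K(t,\lambda)$. In both regimes $\max_\lambda F(t,\lambda)=\kappa^*(1)t^\nu$. Thus $\theta\sim\lambda_0\vartheta\to0$ and $F_t(1,\lambda_0)=\nu\kappa^*(1)>0$. Consequently, for some $\delta_0>0$,

$$x_n(\theta)\ge J(r)+c\,(n-r)\,b/r-o(1)\qquad(r\le n\le(1+\delta_0)r).\tag{18}$$

Lemma 9 also gives, for $k=o(r)$,

$$J(r+k)-J(r)=(\nu+o(1))\,kJ(r)/r+o(1).\tag{19}$$

Since $J$ is regularly varying with index $\nu>0$, Potter's bounds give

$$\sum_{n>(1+\delta_0)r}e^{-J(n)}\le e^{-(1+c)J(r)}.\tag{20}$$

Note also that $\pi_r=e^{-J(r)}r^{O(1)}$.

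For fixed real $z$ define

$$E^z_{i,n}=\{S_{i+n}-S_i>a(n)+z\}.$$

For $n=O(r)$ this is the event $\{\xi(\theta(w_{i+n}-w_i))>x_n(\theta)+\theta z\}$, and $\theta z\to0$. For all large $n$, Chernoff's bound gives $P(E^z_{i,n})\le2e^{-J(n)}$.

**Step 1: windows of polynomial length.** We claim that if $r\le Q\le r^{O(1)}$, then

$$P\Big(\bigcup_{0\le i<Q}E^z_{i,r}\Big)\sim P\Big(\bigcup_{0\le i<Q}\ \bigcup_{n\ge r}E^z_{i,n}\Big)\sim Q\pi_r.\tag{21}$$

*Upper bound.* By (20), lengths $n>(1+\delta_0)r$ are negligible. Divide the starting points into blocks of length $T\Delta$. By stationarity it suffices to consider $0\le i\le T\Delta$.

Fix $0<\eta<1$ and group the lengths into intervals $[n_l,n_{l+1})$, where $n_l=r+\lceil l\eta\Delta\rceil$. In group $l$ we have $\theta(w_{i+n}-w_i)=v+h_{(t,t')}$, where

$$v=\theta w_{n_l},\qquad h_{(t,t')}=\theta(w_{n_l+t'\Delta}-w_{n_l})-\theta w_{t\Delta},$$

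with $0\le t\le T$ and $t\le t'\le t+\eta$. We apply Lemmas 6 and 10 on the square $[0,T+1]^2$.

By Lemma 6(a) and (18), the groups $l\ge1$ contribute at most

$$C_Ts^{-1}e^{-J(r)}\sum_{l\ge1}e^{-cl\eta\Delta b/r}.$$

This is $o(s^{-1}e^{-J(r)})$, because $\Delta b/r\to\infty$ by (9).

By Lemma 6(b) and (18), the group $l=0$ contributes at most

$$(1+o(1))\,\frac{e^{-J(r)}}{\sqrt{2\pi}\,s}\ E\exp\max_{0\le t\le T,\ t\le t'\le t+\eta}\big(\zeta_{\beta_-}(t)+\zeta'_{\beta_+}(t')\big).$$

Here $\zeta$ and $\zeta'$ are independent, and $\beta_-+\beta_+=\bar\beta$. As $\eta\to0$, the expectation tends to $\mathcal H_{\bar\beta}([0,T])$. Sum over the $(1+o(1))Q/(T\Delta)$ blocks and use (7). This gives the upper bound in (21).

*Lower bound.* Use only $n=r$, and only starting points on the grid $\lfloor l\delta\Delta\rfloor$. By Lemma 6(b), each block has probability asymptotic to

$$\mathcal H_{\bar\beta}(\delta\mathbb Z\cap[0,T))\,e^{-J(r)}/(\sqrt{2\pi}\,s).$$

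For distinct grid points $i,i'$, Lemma 5(c) and (8) give

$$P(E^z_{i,r}\cap E^z_{i',r})\le Cs^{-1}e^{-J(r)}\exp\big(-c\,\theta^2\sigma^2_{\min(|i-i'|,r)}\big).$$

Pairs in different blocks with $|i-i'|\le r$ contribute at most $C_\delta Q\pi_r/T$, as in Step 4 of Section 5. Pairs with $|i-i'|>r$ contribute at most $CQ^2e^{-J(r)-cb}=o(Q\pi_r)$. Bonferroni's inequality and (7) complete the proof of (21).

**Step 2: truncation.** Choose an integer $B\ge2$ so large that $Q_0=r^B$ satisfies $\sum_{|i|>Q_0}\phi_i^2\le r^{-8}$ for large $r$. Let $\tilde S$ denote the partial sums with coefficients $\phi_i1_{|i|\le Q_0}$.

Truncation changes a segment sum of length at most $r^2$ by $\langle h,Z\rangle$ with $\|h\|\le r^{-2}$. By Chernoff's bound, this change exceeds $1$ in modulus with probability at most $Ce^{-cr^2}$. Since $\log(1/\pi_r)=O(r)$, the probability that this happens for any such segment with one of $O(1/\pi_r)$ given starting points is $o(\pi_r)$.

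Let $\tilde E_i^z$ be the event that $\tilde S_{i+n}-\tilde S_i>a(n)+z$ for some $r\le n\le r^2$. Comparison with (21) at levels $z\pm1$ gives

$$P\Big(\bigcup_{0\le i<Q}\tilde E_i^z\Big)\sim Q\pi_r\qquad(r\le Q\le r^{O(1)}).$$

The sequence $(\tilde E_i^z)_i$ is stationary and $3Q_0$-dependent.

**Step 3: the exponential law.** Let $m\pi_r\to x\in(0,\infty)$. Cut $[0,m)$ into blocks of length $Q=rQ_0$, separated by gaps of length $3Q_0$. The gaps and the last incomplete block contain an event with probability $O(1/r+Q\pi_r)=o(1)$. The blocks are independent, so

$$P\big(\text{no }\tilde E_i^z\text{ occurs for }0\le i<m\big)=\big(1-(1+o(1))Q\pi_r\big)^{(1+o(1))m/Q}+o(1)\to e^{-x}.$$

Use this with $z=\pm1$ and undo the truncation. By (20), segments longer than $r^2$ have total probability $o(1)$. Requiring segments to end by time $m$ affects at most $r^2$ starting points, which is negligible by (21). Hence $P(R_m<r)\to e^{-x}$. Monotonicity in $m$ gives the uniform statement.

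**Step 4: the Gumbel law.** The prefactor $\pi_re^{J(r)}$ changes by a factor $1+o(1)$ when $r$ changes by $o(r)$. Under (M), $J(r)/r\to0$. So (19) gives $\pi_{r+1}/\pi_r\to1$. It follows that $m\pi_{r_m}\to1$ and $J(r_m)\sim\log m$.

For $r=r_m+xr_m/(\nu\log m)+O(1)$, (19) now gives $m\pi_r\to e^{-x}$. Apply the first part of the theorem. ∎

## 8. Proof of Theorem 4

Put $\gamma=1+d$, $N=b=(u/G)^{1/\gamma}$ and $\vartheta=1/(GN^d)$. Now let $w_{n,j}=g_{n-j}1_{1\le j\le n}$, interpolated linearly in $n$. Then

$$\{Y_n>u\}=\{\xi(\theta w_n)>x_n(\theta)\},\qquad x_n(\theta)=\theta u-\sum_{i<n}\tilde\Lambda(\theta g_i).$$

We use the notation of Section 5 for these functions $x_n$.

**The saddle point.** By (17), $g_i=G(i+g'/d)^d+O(i^{d-2})$ for large $i$. The midpoint rule, with total error $O(N^{-d}\sum_{1\le i\le n}i^{d-2})=o(1)$, gives

$$x_n(\lambda\vartheta)=NF\Big(\frac{n+g'/d-1/2}N,\lambda\Big)+o(1),\qquad F(t,\lambda)=\lambda-\int_0^t\tilde\Lambda(\lambda x^d)\,dx.$$

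Put $\kappa(\lambda)=\int_0^1\Lambda(\lambda x^d)\,dx$. Since $Z_0$ is unbounded above, $\kappa'(\infty)=\infty$. So Lemma 9 applies, with

$$\mathcal I(t)=\max_\lambda F(t,\lambda)=t\,\kappa^*(t^{-\gamma}+\mu/\gamma).$$

The argument of Lemma 7 gives a unique nondegenerate minimiser $t_*$. As $\hat F$ is a translate of $F$, the minimum of $\hat{\mathcal I}$ is exactly $\mathcal I(t_*)$.

For $n\le\eta N$ and fixed $\lambda$ we have $x_n(\lambda\vartheta)\ge\lambda N-Cn$. For $n\ge N/\eta$, the choice $\theta=z_0/(Gn^d)$ gives $I_n\ge Dn/2$. Hence (11)–(14) hold, and $I(u)=N\mathcal I(t_*)+o(1)$.

We compute the constants. The equation $F_t=0$ gives $\lambda_*t_*^d=z_0$. Write $z=z_0x^d$ and $V_0=\int_0^1z^2\Lambda''(z)\,dx$. Two integrations by parts give

$$\int_0^1z\tilde\Lambda'(z)\,dx=\frac Dd,\qquad m_0-d\,V_0=\frac{\gamma D}d.$$

The equation $F_\lambda=0$ then gives $t_*^\gamma=d\,z_0/D$. Thus $t_*N=n_*$ and $N\mathcal I(t_*)=\gamma Dn_*/d$.

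At the saddle point,

$$F_{tt}=-\frac{d\,m_0}{t_*},\qquad F_{t\lambda}=-\frac{m_0}{\lambda_*},\qquad F_{\lambda\lambda}=-\frac{t_*V_0}{\lambda_*^2}.$$

Also $s^2=\langle v,v\rangle_v\sim Nt_*V_0$ for $v=\theta_uw_{n_u}$. Therefore

$$\mathcal I''(t_*)=F_{tt}+\frac{m_0^2}{t_*V_0},\qquad\frac{s^2}{\tau^2}\to t_*V_0\,\mathcal I''(t_*)=\frac{\gamma Dm_0}d.\tag{22}$$

**Increments.** Let $n\asymp N$, $\theta\asymp\vartheta$ and $v=\theta w_n$. Index coordinates by $i=n-j$. The coordinates with $i\le\eta N$ satisfy $|v_j|\le C\eta^d$ and carry a fraction of order $\eta^{1+2d}$ of $\|v\|^2$. So (H2) holds.

The entries of $w_{n+k}-w_n$ are $g_{i+k}-g_i$ for $-k\le i<n$, where $g_i=0$ for $i<0$. By (17), $g_i-g_{i-1}\sim G\,d\,i^{d-1}$. For $k\to\infty$ with $k=O(\sqrt N)$, comparison with integrals gives

$$\|w_{n+k}-w_n\|^2\sim G^2k^{2d+1}\int_{-1}^{n/k}f^2\sim G^2\begin{cases}k^{2d+1}\int f^2,&d<\frac12,\\ \frac14k^2\log(n/k),&d=\frac12,\\ d^2k^2n^{2d-1}/(2d-1),&d>\frac12.\end{cases}\tag{23}$$

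Up to a constant factor, these expressions are upper bounds for all $1\le k=O(\sqrt N)$. In that range, also,

$$\theta\|w_{n+k}-w_n\|_\infty=O\big((k/N)^{\min(d,1)}\big)\to0.$$

**The case $d\le\frac12$.** We have $\theta_uG\sim z_0n_*^{-d}$. Choose integers

$$\Delta\sim\Big(\frac{2n_*^{2d}}{z_0^2\int f^2}\Big)^{1/(2d+1)}\quad(d<\tfrac12),\qquad\Delta\sim\frac4{z_0}\sqrt{\frac{n_*}{\log n_*}}\quad(d=\tfrac12).$$

Then $\Delta\to\infty$ and $\Delta=o(\tau)$. By (23), $\theta_u^2\|w_{n+t\Delta}-w_n\|^2\to2t^{2H}$ when $n\sim n_*$.

Both bounds in (10) hold for $m=O(\sqrt N)$, with $\|w_{n+m}-w_n\|$ in place of $\sigma_m$. This is the only range used in Section 5. In particular (H1) holds.

For every $\eta>0$, the coordinates $i>\eta N$ carry a vanishing fraction of the squared norm in (23). On the other coordinates $|v_j|\le C\eta^d$, and they carry a fraction $O(\eta^{1+2d})$ of $\|v\|^2$. Letting $\eta\to0$ proves (H3), with $\varrho=0$ and $\Xi$ the covariance of $\sqrt2B_H$.

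Steps 3 and 4 of Section 5 now apply and give the asymptotics $\mathcal H\tau e^{-I(u)}/(s\Delta)$. Substitute (22), and use $\mathcal H=\pi^{-1/2}$ when $d=\frac12$. This proves the first two cases.

**The case $d>\frac12$.** Now a single block covers the critical window. For $|t|\le M$ take

$$v=\theta_uw_{n_u},\qquad h_t=\theta_u(w_{n_u+t\sqrt N}-w_{n_u}).$$

Condition (H1) follows from the increment bounds above. For $0<x<t_*$, the coordinate of $\sqrt N\,h_t$ at $i=\lfloor Nx\rfloor$ tends to $t\lambda_*\,d\,x^{d-1}$, and the coordinate of $v$ tends to $\lambda_*x^d$. The coordinates $i\le\eta N$ contribute at most $C_M\eta^{2d-1}+o(1)$ to $\|h_t\|^2$. Hence (H3) holds with $\Xi(t,t')=\Xi_0tt'$ and $\varrho(t)=\varrho_0t$, where

$$\Xi_0=\frac{d^2z_0^2}{t_*}\int_0^1x^{2d-2}\Lambda''(z_0x^d)\,dx,\qquad\varrho_0=\frac{\int_0^{z_0}z\Lambda''(z)\,dz}{\sqrt{t_*V_0}}=\frac{m_0}{\sqrt{t_*V_0}}.$$

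The point $(n_u/N,\theta_u/\vartheta)$ is within $o(N^{-1/2})$ of the critical point of $\hat F$. So Taylor's formula gives $e(t)=F_{tt}t^2/2$.

By Cauchy–Schwarz, $\Xi_0\ge\varrho_0^2$. By (22), $\varrho_0^2+F_{tt}=\mathcal I''(t_*)>0$. As $M\to\infty$, the limit in Lemma 6(b) therefore increases to

$$E\exp\sup_{t\in\mathbb R}\Big(t\sqrt{\Xi_0-\varrho_0^2}\,\mathcal N-\tfrac12(\Xi_0+F_{tt})t^2\Big)=\sqrt{\frac{\Xi_0+F_{tt}}{\mathcal I''(t_*)}}.$$

Cover the remaining non-remote times by blocks of length $\lceil\sqrt N\rceil$. By Lemma 6(a), (12) and (13), the block starting at $n$ has probability at most $Cs^{-1}e^{-I(u)-y_n^2/4+C|y_n|}$. The sum of these bounds, divided by $s^{-1}e^{-I(u)}$, tends to zero as $M\to\infty$, uniformly in large $u$. Therefore

$$P\big(\sup_nY_n>u\big)\sim\sqrt{\frac{\Xi_0+F_{tt}}{2\pi N}}\ \frac\tau s\ e^{-I(u)}.$$

By (22) and $t_*N=n_*$, this is the third case. ∎
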